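# Exact Closure at Every Coupling in a Shell Model of Turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $(N,\epsilon)$-Sabra model couples $N$ copies of a shell model through a deterministic interaction of strength $\epsilon$ and a quenched random one of strength $\sqrt{1-\epsilon^2}$. L'vov, Pierotti, Pomyalov and Procaccia proposed a closure for $N\to\infty$ that keeps terms of order $\epsilon^4$ and discards those of order $\epsilon^6$. We prove a closure that discards nothing. It holds for all $0\le\epsilon\le1$, any finite number of shells and any finite time, provided every shell receives some white noise, however weak. The statistics of the copies converge to those of a single nonlinear Langevin equation, whose noise and memory are fixed by its own correlation and response functions. This equation has a unique global solution, and the limit is self-averaging. We also bound the energy flux through the random couplings, uniformly in the Reynolds number. The bound shows that a cascade with $\zeta_2>2/3$ cannot be approximated, uniformly in scale, at any fixed order in $\epsilon$.

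## I. Introduction

This paper solves the closure problem, at finite times, for a model that was designed to make closure controllable.

Kraichnan [1] introduced random couplings between $N$ copies of a turbulent field and argued that the direct interaction approximation (DIA) becomes exact as $N\to\infty$. He later proposed an interpolation between the DIA and the true dynamics [2], which Eyink studied perturbatively [3]. L'vov, Pierotti, Pomyalov and Procaccia (LPPP) [4] built such an interpolation for the Sabra model and closed its hierarchy through order $\epsilon^4$. Their estimate $O(\epsilon^6)$ of the remainder assumes that a certain linear operator has no zero mode, and self-averaging is checked only numerically. Simulations reported in [5] suggest anomalous corrections that grow as $\epsilon^4$ above a threshold $\epsilon_c\approx0.6$. Perturbative exponents have since been computed in other shell models, which have multiplicative white noise [6]. Those calculations do not apply to quenched couplings.

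We remove the truncation and prove the limit. The *form* of the limiting equation is the one expected from Kraichnan's Langevin representation of the DIA [2] and from dynamical mean-field theory [7], and we claim no novelty for it. What is new, to our knowledge, is the proof that it is globally well posed and that it is the limit of the quenched model for $0<\epsilon<1$, together with the consequences for scaling.

The rigorous mean-field theorems for spin glasses [8] do not cover this model, for three reasons:

- The $N^3$ couplings are built from only $O(N^2)$ independent phases.
- The random interaction is simple in the Fourier basis of the copies, while the deterministic one is simple in the original basis.
- The deterministic interaction is not Lipschitz and supplies no confinement.

We borrow the diagram counting of [1], whose surviving graphs are now called melonic [9]. We also use the tree expansions and Onsager subtraction of message passing theory [10], and the classical relative energy method.

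Section II defines the model and Sect. III states the closure. Section IV contains the proof and can be skipped on a first reading. Section V controls truncations in $\epsilon$, Sect. VI treats anomalous scaling, and Sect. VII summarizes the results and their limits.

## II. The $(N,\epsilon)$-Sabra model

### A. The Sabra model

Let $k_n=k_0\lambda^n$ and $u=(u_1,\dots,u_M)\in V=\mathbb C^M$, with $u_n=0$ for other $n$. The Sabra nonlinearity [11] is

$$B_n(u,u)=i\,[ak_{n+1}u_{n+1}^*u_{n+2}+bk_nu_{n-1}^*u_{n+1}-ck_{n-1}u_{n-2}u_{n-1}],\qquad a+b+c=0. \tag{1}$$

We regard $V$ as a real Euclidean space and $B$ as a symmetric bilinear map. Then $u\cdot B(u,u)=0$. The damping is $(Lu)_n=\nu k_n^2u_n$ with $\nu\ge0$.

The random input is $\xi(t)=u(0)+\sigma W(t)$. Here $W$ is a standard Brownian motion in $V$, and the $u_n(0)$ are circular complex Gaussians, possibly zero, independent of each other and of $W$. We assume

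$$\sigma={\rm diag}(\sigma_n),\qquad \sigma_n>0\ \text{ for all }n. \tag{2}$$

One may take $\sigma_1,\sigma_2$ of order one and the others arbitrarily small, as with thermal noise [12].

### B. Copies and couplings

Let $N$ be odd and $\kappa=\sqrt{1-\epsilon^2}$. The copies $U^j\in V$, $j\in\mathbb Z_N$, have independent inputs $\xi^j$. For $x\in\mathbb R^N$ write

$$\hat x^\alpha=N^{-1/2}\sum_jx^je^{2\pi i\alpha j/N},\qquad \langle x\rangle=N^{-1}\sum_jx^j,\qquad \|x\|^2=\langle|x|^2\rangle .$$

For $\alpha+\beta+\gamma=0$ in $\mathbb Z_N$, let $\psi(\alpha,\beta,\gamma)$ be symmetric in its arguments and conjugated when all three change sign. It vanishes if one argument is zero. Its other values are uniform phases, independent apart from these constraints. Define

$$\widehat{J(x,y)}{}^{\alpha}=N^{-1/2}\sum_{\beta+\gamma=\alpha}\psi(-\alpha,\beta,\gamma)\,\hat x^\beta\hat y^\gamma,\qquad J_0(x,y)=\langle x\rangle y+\langle y\rangle x+\langle xy\rangle-2\langle x\rangle\langle y\rangle .$$

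Let $B^J$ denote $B$ with each product of two real components replaced by $J$, and similarly for other bilinear operations. The couplings $N^{-1/2}(\epsilon+\kappa\Psi)$ of [4] then give

$$dU=[Q(U,U)-LU]\,dt+\sigma\,dW,\qquad Q=\epsilon B+\kappa B^J+\kappa B^{J_0}, \tag{3}$$

where $B$ acts copy by copy. The term $J_0$ accounts for the convention in [4] that $\Psi=1$ when a momentum vanishes.

The forms $\langle zxy\rangle$, $\langle zJ(x,y)\rangle$ and $\langle zJ_0(x,y)\rangle$ are fully symmetric, so

$$\langle U\cdot Q(U,U)\rangle=0. \tag{4}$$

Hence (3) has global solutions, and every moment of $\|U(t)\|$ is bounded uniformly in $N$ and $\psi$.

## III. The exact closure

Consider a single copy that obeys

$$du_n=\Big[\epsilon B_n(u,u)-\nu k_n^2u_n+\kappa\eta_n+\kappa^2\!\int_0^t\Gamma_n(t,s)u_n(s)\,ds\Big]dt+\sigma_n\,dW_n. \tag{5}$$

The $\eta_n$ are circular Gaussian processes, independent of each other and of $\xi$. With all functions evaluated at $(t,s)$,

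$$\mathbb E\,\eta_n(t)\eta_n^*(s)=a^2k_{n+1}^2C_{n+1}C_{n+2}+b^2k_n^2C_{n-1}C_{n+1}+c^2k_{n-1}^2C_{n-2}C_{n-1}, \tag{6}$$

$$\begin{aligned}\Gamma_n={}&ak_{n+1}^2(bG_{n+1}C_{n+2}+cG_{n+2}C_{n+1})+bk_n^2(aG_{n-1}C_{n+1}+cG_{n+1}C_{n-1})\\&+ck_{n-1}^2(aG_{n-2}C_{n-1}+bG_{n-1}C_{n-2}).\end{aligned} \tag{7}$$

The real functions $C_n$ and $G_n$ are determined by $u$ itself:

$$C_n(t,s)=\mathbb E\,u_n(t)u_n^*(s),\qquad \mathbb E\,u_n(t)W_n^*(s)=2\sigma_n\int_0^sG_n(t,r)\,dr\quad(s\le t). \tag{8}$$

By Gaussian integration by parts, $G_n$ is the mean response to a force. A solution on $[0,T]$ means a continuous process satisfying (5)–(8) with $\sup_t\mathbb E|u(t)|^2<\infty$.

Below, $K$ denotes a constant that may depend on $T$, $M$ and the data of Sect. II A, but not on $N$ or $\epsilon$. We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable.

**Theorem 1.** *Let $0\le\epsilon\le1$ and $T<\infty$.*

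*(i) Equations (5)–(8) have a solution on $[0,T]$, unique in law. It satisfies*

$$\mathbb P\big(\sup_{t\le T}|u(t)|>R\big)\le Ke^{-R^2/K}. \tag{9}$$

*(ii) For any $t_1,\dots,t_m\le T$, the empirical law over $j$ of $(\xi^j(t_l),U^j(t_l))_{l\le m}$ converges as $N\to\infty$ to the law of $(\xi(t_l),u(t_l))_{l\le m}$. The convergence holds in probability, in the quadratic Wasserstein distance.*

*(iii) The quenched averages $\mathbb E[\langle U_n(t)U_n^*(s)\rangle\mid\psi]$ and $\mathbb E[\langle U_n(t)W_n^*(s)\rangle\mid\psi]$ converge in mean to the deterministic quantities in (8).*

At $\epsilon=0$ the process is Gaussian and the equations are the DIA. At $\epsilon=1$ they are the Sabra model. For intermediate $\epsilon$, every statistical object of the limit is generated by the two families $C_n$ and $G_n$.

## IV. Technical details of the derivation

We first identify the action of $J$ at $N=\infty$ on polynomial expressions. We then solve the limiting equation, and finally use polynomial approximations of its solution to follow (3).

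### A. Trees and flows

A *monomial* is a finite, possibly empty, product of atoms. An *atom* is either a real component of some $\xi(t)$ or a symbol $J(p,q)$, where $p,q$ are monomials. A *word* is a real linear combination of monomials, and $J$ is extended bilinearly. At finite $N$ a word is a random vector in $\mathbb R^N$, with products taken copy by copy.

A monomial is drawn as a rooted tree. It has a site vertex for itself and for each argument of a $J$, a trivalent vertex for each $J$, and a leaf for each $\xi$. In Fourier variables, momentum is conserved at the vertices. A vertex of degree $d$ contributes $N^{1-d/2}$, a $J$-vertex also contributes $\psi$ of its incoming momenta, and $\langle\cdot\rangle$ contributes $1/N$.

Wick's theorem joins the leaves in pairs and produces a connected graph, say with $n_V$ vertices and $n_E$ edges. The total power $N^{n_V-n_E-1}$ is the reciprocal of the number of momentum-conserving assignments, which we call *flows*. Therefore

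$$\mathbb E\langle x\rangle=\sum_{\rm pairings}(\text{product of covariances})\ \underset{\rm flows}{\rm Av}\ \ \mathbb E\prod_{J\text{-vertices}}\psi . \tag{10}$$

Each flow average lies in $[0,1]$. The same count applies to any connected network of these vertices, whether or not it is a tree.

Each edge momentum is a linear form in independent loop momenta, with coefficients $0,\pm1$. Since $N$ is odd, two distinct forms agree on at most a fraction $1/N$ of the flows. Call a graph *good* if:

- no edge at a $J$-vertex has the zero form, and
- the $J$-vertices can be matched so that partners carry opposite triples of forms.

Up to $O(1/N)$, the flow average is $1$ for good graphs and $0$ otherwise. Let $\tau(x)$ be the sum of the products of covariances over good pairings.

In a product of two averages, pairings that connect the two trees lose a factor $N$. Disconnected graphs have independent loop momenta. Consequently

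$$\langle x\rangle\to\tau(x)\quad\text{in }L^2. \tag{11}$$

**Lemma 1.** *In a good graph, each $J$-vertex $v$ has a unique partner $w$. Removing $v$ and $w$ leaves three components ("strands"), each attached by one edge to $v$ and by one edge to $w$. A graph that splits in this way is good exactly when each strand, closed by joining its two loose ends, is good.*

*Proof.* Let $e_1,e_2,e_3$ be the edges at $v$. Let $f_1,f_2,f_3$ be the edges at a partner $w$ that carry the opposite forms.

No $e_l$ has zero form, so each lies on a cycle. The graph therefore stays connected when $v$ is removed, and any two of the $e_l$ lie on a common simple cycle. The unit flow along a simple cycle that leaves $v$ by $e_l$ must enter $w$ by $f_l$. Hence the far ends of $e_l$ and $f_l$ are connected after both $v$ and $w$ are removed. The far ends of $e_l$ and $e_{l'}$ are not, since otherwise some cycle through $v$ would avoid $w$. This gives the three strands.

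The momenta passing through the strands are pairwise independent, and each strand has its own internal loop momenta. Nonzero forms in different strands therefore cannot be equal or opposite. This proves uniqueness of the partner and the last assertion. ∎

### B. The random coupling at $N=\infty$

Put

$$x^\circ=x-\tau(x),\qquad (x|y)=\tau(x^\circ y^\circ),\qquad [x,y|p,q]=(x|p)(y|q)+(x|q)(y|p).$$

Let $g$ be an additional independent standard Gaussian atom. For a $J$-vertex $w=J(p_w,q_w)$ of a monomial $F$, let $F[w\to g]$ be $F$ with that subtree replaced by $g$. Set $r_w(F)=\tau(g\,F[w\to g])$ and

$$A(F)y=\sum_{w\in F}r_w(F)\,\big[(y|p_w)q_w^\circ+(y|q_w)p_w^\circ\big],$$

extended linearly in $F$.

In a good pairing of $F\,J(x,y)$, the displayed vertex has its partner $w$ in $F$, $x$ or $y$. The strand containing the tree path between the two vertices contributes $r_w$.

Each other strand joins a tree attached to the displayed vertex to one of $p_w,q_w$. Contracting its closing edge gives a pairing of the product of these two trees with at least one pair between them. Such pairings sum to a covariance. Thus

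$$\tau(FJ(x,y))=(x|A(F)y)+(F|A(x)y)+(F|A(y)x). \tag{12}$$

Define $Z(x,y)=J(x,y)-A(x)y-A(y)x$. Then $\tau(FZ(x,y))=(x|A(F)y)$.

**Lemma 2.** *Under $\tau$, the words $Z(x,y)$ have the moments of a centered Gaussian family independent of $\xi$, with*

$$\tau(Z(x,y)Z(p,q))=[x,y|p,q].$$

*Proof.* Fix $x,y$. Let $D$ be the derivation on words defined by $D\xi=0$ and

$$DJ(p,q)=[x,y|p,q]\,g+J(Dp,q)+J(p,Dq).$$

By the definition of $r_w$, we have $\tau(FZ(x,y))=\tau(g\,DF)$.

Let $F'$ be free of $g$, and apply (12) to $\tau(gF'J(Dp,q))$. A word linear in $g$ has zero covariance with a word free of $g$. So the first and third terms of (12) vanish.

In the second term, only vertices $w$ of $p$ with $g$ inside one of their arguments contribute. For these, $r_w$ is unchanged, since it does not depend on the arguments of $w$. Summing over the position of $g$ replaces that argument by its image under $D$. Hence

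$$\tau(gF'J(Dp,q))=\tau\big(gF'D(A(p)q)\big).$$

The same holds with $p$ and $q$ exchanged, so $\tau(gF'DZ(p,q))=[x,y|p,q]\,\tau(F')$.

Now let $F$ be a product of words $Z(p_l,q_l)$ and components of $\xi$. The Leibniz rule gives

$$\tau(FZ(x,y))=\sum_l[x,y|p_l,q_l]\ \tau\big(F\text{ with }Z(p_l,q_l)\text{ omitted}\big).$$

This is Wick's recursion. ∎

Realize $\xi$ and the $Z$'s as Gaussian random variables. By induction on its size, every word is a polynomial in them, and $\tau$ becomes $\mathbb E$.

Let $H$ be their $L^2$ space. Let $\mathcal F_t$ be generated by the words built from $\xi(s)$, $s\le t$. These words are dense in $L^p(\mathcal F_t)$ for $p<\infty$. Equation (12) now reads

$$\mathbb E\,zJ(x,y)=\mathbb E\,xZ(y,z)+\mathbb E\,yZ(z,x)+\mathbb E\,zZ(x,y). \tag{13}$$

Since $\|Z(x,y)\|_2\le\sqrt2\,\|x\|_2\|y\|_2$, both $Z$ and $J$ extend to bounded bilinear maps on $H$. They preserve $\mathcal F_t$-measurability, and the form (13) is symmetric.

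Gaussian laws are determined by their moments. So (11) also gives

$$\langle F(z)\rangle\to\mathbb EF(z)\quad\text{in every }L^p,\ p<\infty, \tag{14}$$

for any finite list $z$ of words and any continuous $F$ of polynomial growth.

### C. Solution of the single-copy equation

Appendix A shows that (5)–(8) are the symmetric form of

$$du=[\epsilon B(u,u)-Lu+\kappa\eta+\kappa^2m]\,dt+\sigma\,dW,\qquad m(t)=\int_0^t\Gamma(t,s)u^\circ(s)\,ds. \tag{15}$$

Here $\eta$ is centered Gaussian and independent of $\xi$. With $\tilde u$ an independent copy of $u^\circ=u-\mathbb Eu$,

$$\begin{aligned}\mathbb E\,\eta(t)\otimes\eta(s)&=2\,\mathbb E\,B(u^\circ(t),\tilde u(t))\otimes B(u^\circ(s),\tilde u(s)),\\ \Gamma(t,s)x&=4\,\mathbb E\,B\big(u^\circ(t),G(t,s)B(u^\circ(s),x)\big),\\ \mathbb E\,u(t)\otimes W(s)&=\int_0^sG(t,r)\sigma\,dr.\end{aligned} \tag{16}$$

The map $u\mapsto G$ is linear, and Bessel's inequality gives

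$$\int_0^t|G(t,s)\sigma|^2ds\le\mathbb E|u(t)|^2. \tag{17}$$

By (2), this bounds the response in terms of the energy alone. In particular $u\mapsto m$ is causal, and it is Lipschitz on bounded sets of $C([0,T];H\otimes V)$.

**Truncation.** Replace $B(u,u)$ in the first term of (15) by $\chi(|u|/R)B(u,u)$, where $R\ge1$. The smooth cutoff $\chi$ takes values in $[0,1]$, equals $1$ on $[0,1]$, and vanishes on $[2,\infty)$. Set $\eta=B^Z(u,u)$, which has the covariance required by (16).

Picard iteration gives an $\mathcal F_t$-adapted solution $u_R$. It can be continued as long as $\|u_R(t)\|_2$ stays bounded. We write $u$ for $u_R$ in the next three steps.

**Tails.** Suppose $\|u(t)\|_2\le K$. Then (17) gives $|m(t)|\le K(1+\sup_{s\le t}|u(s)|)$ pathwise. Itô's formula for $\phi=(1+|u|^2)^{1/2}$ gives

$$d\phi\le K\big(|\eta|+\sup_{s\le t}\phi(s)\big)dt+d\mathcal M,$$

where $\mathcal M$ is a martingale with bounded quadratic variation. The cubic term has cancelled. Gronwall's lemma yields

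$$\sup\phi\le K\Big(1+|u(0)|+\int_0^T|\eta|\,dt+\sup|\mathcal M|\Big).$$

Each term on the right has Gaussian tails. This proves (9), with a constant independent of the cutoff.

**Identification of the memory.** Once the deterministic kernels are given, $u(t)$ is a function of $u(0)$ and the path $S(s)=\sigma W(s)+\kappa\int_0^s\eta$, $s\le t$. Its projection on the linear span of all the Gaussian variables therefore lies in the closed span of these.

By (2), the variance of $\int h\cdot dS$ is comparable to $\int|h|^2$. The projection is thus a linear function of $u(0)$ plus an integral against $dS$. Pairing with $W$ identifies the integrand as $G(t,\cdot)$. Hence

$$\mathbb E\,u(t)Z(x,y)=\kappa\int_0^tG(t,s)\,\mathbb E[\eta(s)Z(x,y)]\,ds. \tag{18}$$

Insert $\eta=B^Z(u,u)$ and Lemma 2 into (18), and use the result in the first two terms of (13). This gives

$$B^J(u,u)=\eta+\kappa m. \tag{19}$$

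**Energy.** The symmetry of (13) implies $\mathbb E\,u\cdot B^J(u,u)=0$. So $\mathbb E|u(t)|^2\le\mathbb E|u(0)|^2+t\,{\rm tr}\,\sigma^2$. The solution is therefore global, and (9) holds uniformly in $R$.

**Removal of the cutoff.** Let $R'>R$ and $\mathcal D(t)=\sup_{s\le t}\|u_R(s)-u_{R'}(s)\|_2^2$. Where both solutions are at most $R$ in modulus, the quadratic term has Lipschitz constant $KR$. The complementary event is controlled by (9). Therefore

$$\mathcal D(t)\le KR\int_0^t\mathcal D(s)\,ds+Ke^{-R^2/K}. \tag{20}$$

The resulting bound $Ke^{KRT-R^2/K}$ tends to zero. Thus $u_R$ converges in $L^2$, and by (9) in every $L^p$, to a solution of (15)–(16) that obeys (19). Appendix B proves uniqueness. This completes part (i).

### D. Two estimates in Fourier space

To compare with finite $N$ we need a Lipschitz bound for $J$. Define the seminorm

$$\Lambda(x)=\Big(N^{-1}\sum_{\alpha\ne0}|\hat x^\alpha|^4\Big)^{1/4}.$$

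**Lemma 3.** *There are events $\Omega_N$, depending only on $\psi$, with $\mathbb P(\Omega_N)\to1$, on which*

$$\|J(x,y)\|\le K\Lambda(x)\|y\|\qquad\text{for all }x,y.$$

*Proof.* The Fourier matrix of $J(x,\cdot)$ is $\mathsf M(\hat x)$, where

$$\mathsf M(z)_{\alpha\beta}=N^{-1/2}\psi(-\alpha,\beta,\alpha-\beta)\,z^{\alpha-\beta}.$$

First let $z$ be the indicator of a set of $k\ge1$ momenta. A phase and its conjugate occupy at most 12 entries. So $\mathsf M(z)$ splits into 24 real or purely imaginary matrices with independent symmetric entries. These entries are bounded by $N^{-1/2}$, and at most $k$ are nonzero in each row and column.

We use two known results.

- Suppose an $N\times N$ matrix has independent symmetric entries bounded by $b_{\alpha\beta}$. Its expected norm is at most $K(b_1+\max b_{\alpha\beta}\sqrt{\log N})$, where $b_1$ is the largest Euclidean norm of a row or column of $b$. This is the Gaussian bound of [13] combined with the contraction principle.
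- A convex 1-Lipschitz function of independent variables in $[-1,1]$ exceeds its mean by $t$ with probability at most $Ke^{-t^2/K}$ (Talagrand; see [14]).

There are at most $(eN/k)^k$ sets of size $k$, and $k\log(eN/k)\ge\log N$. Take $t^2$ to be a large multiple of $k\log(eN/k)$ and apply a union bound. With probability tending to one, all sets simultaneously satisfy

$$\|\mathsf M(z)\|_{\rm op}\le K\sqrt{(k/N)\log(eN/k)}\le K(k/N)^{1/3}.$$

For general $x$, discard the zero mode and split $\hat x$ into the positive and negative parts of its real and imaginary parts. Write each part as $z=\int_0^\infty1_{z>t}\,dt$. The level set has density at most $\min(1,\Lambda(x)^4t^{-4})$. The cube root of this quantity has integral $4\Lambda(x)$. ∎

**Lemma 4.** *Let $z$ be a finite list of the Gaussian words $\xi$ and $Z$. Let $F$ be smooth, with derivatives of polynomial growth, and apply it copy by copy. Then*

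$$\mathbb E\Lambda(F(z))^4\le K_z\big(\mathbb E\langle|\nabla F(z)|^8\rangle\big)^{1/2},\qquad \limsup_{N\to\infty}\mathbb E\Lambda(F(z))^4\le2\,({\rm Var}\,F(z))^2. \tag{21}$$

*The constant $K_z$ does not depend on $N$ or $F$. The variance is computed in $H$.*

*Proof.* Fix $\psi$. The map $J$ commutes with cyclic shifts of the copies, so $\widehat{F(z)}{}^\alpha$ has conditional mean zero for $\alpha\ne0$.

Express the finitely many inputs through independent standard Gaussians. The Gaussian Poincaré inequality $\mathbb E|f-\mathbb Ef|^4\le K\,\mathbb E|\nabla f|^4$ then gives

$$\mathbb E\Lambda(F(z))^4\le KN^{-1}\,\mathbb E\,{\rm Tr}(\mathsf D\mathsf D^T)^2,$$

where $\mathsf D=\sum_l{\rm diag}(\partial_lF(z))\,\mathsf D_l$ and $\mathsf D_l$ is the Jacobian of $z_l$. Each $N^{-1}\mathbb E\,{\rm Tr}(\mathsf D_l\mathsf D_l^T)^4$ is a finite sum of connected networks, and so is bounded as in (10). Hölder's inequality for Schatten norms proves the first bound.

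Next let $x$ be a word, and expand $\mathbb E|\hat x^\alpha|^4$ for $\alpha\ne0$. A Wick graph with $r$ components has weight $N^{r-2}$ times a flow average. Momentum conservation permits only $r=1$, or $r=2$ with external momenta $\alpha,-\alpha$ on each component. The latter grouping occurs in two ways.

Average over $\alpha$, treating it as one more loop momentum. The two components share only this momentum, whereas a triple of nonzero forms at a $J$-vertex has rank two. No matching between the components is therefore possible. It follows that $\mathbb E\Lambda(x)^4\to2(x|x)^2$.

Finally, polynomials are dense in the Gaussian Sobolev space $W^{1,8}$ [15]. Choose a polynomial $q$ with $F-q$ and its gradient small in $L^8$. If the Gaussian law is degenerate, add terms linear in the transverse coordinates to approximate the transverse derivatives as well. Apply the first bound and (14) to $F-q$, and the preceding paragraph to $q$. ∎

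### E. Convergence of the dynamics

By (19), the limit satisfies $du=f\,dt+\sigma dW$, with

$$f=\epsilon B(u,u)+\kappa B^J(u,u)-Lu.$$

The drift $f$ is adapted and continuous in $L^8$. Also $\mathbb Eu=\mathbb EB(u,u)=0$ by Appendix A, so $B^{J_0}(u,u)=0$ when averages are read as expectations.

Fix $R\ge1$ and $\delta\in(0,1)$. Choose an adapted step function $\beta(t)$, with words as values, such that $\sup_t\|\beta-f\|_8\le\delta$. Put

$$P(t)=\xi(t)+\int_0^t\beta(s)\,ds,\qquad Y=\pi(P),\qquad \pi(x)=\chi(|x|/R)\,x,$$

and evaluate these expressions at finite $N$. In the rest of this section $K$ is independent of $R$ and $\delta$.

We have $|Y^j|\le2R$. Lemma 4 shows that $\mathbb E\Lambda(Y(t))^4$ and $\mathbb E\Lambda(P(t))^4$ have upper limits at most $K$, where $\Lambda$ is summed over components. For fixed $R$ and $\beta$, the first bound in (21) is uniform in $t$. We may therefore pass upper limits through time integrals.

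For $\Delta=U-Y$, Itô's formula gives

$$d\Delta=[2Q(Y,\Delta)+Q(\Delta,\Delta)-L\Delta+\rho]\,dt+(I-\pi'(P))\sigma\,dW,$$

$$\rho=[Q(P,P)-LP-\beta]+Q(Y+P,Y-P)-L(Y-P)+(I-\pi'(P))\beta-\tfrac12\sigma^2{:}\,\pi''(P).$$

We estimate the terms of $\rho$ in turn.

- The mean square of the first bracket converges by (14). Its limit is at most $K\delta^2$, because $\|P-u\|_8\le T\delta$ and $J,J_0$ are bounded on $H$.
- On $\Omega_N$, Lemma 3 bounds the $J$ part of the second term by $K\Lambda(Y+P)\|Y-P\|$. The $J_0$ part is at most $K\|P\|\,\|Y-P\|$.
- All the other terms, as well as $Y-P$ and $(I-\pi')\sigma$, vanish on copies with $|P^j|\le R$. Elsewhere they are bounded by $K(1+|P^j|^2+|\beta^j|)$.

Using (9), (14) and the Cauchy–Schwarz inequality, we obtain

$$\limsup_N\mathbb E\,1_{\Omega_N}\Big[\|\Delta(0)\|^2+\int_0^T\!\big(\|\rho\|^2+\|(I-\pi')\sigma\|^2\big)dt\Big]\le Ke^{-R^2/K}+o_\delta(1), \tag{22}$$

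where $o_\delta(1)\to0$ as $\delta\to0$ at fixed $R$.

By (4), the term $\langle\Delta\cdot Q(\Delta,\Delta)\rangle$ vanishes. No bound on the individual copies $U^j$ is therefore needed. On $\Omega_N$,

$$|\langle\Delta\cdot Q(Y,\Delta)\rangle|\le K(R+\Lambda(Y))\|\Delta\|^2 .$$

Apply Itô's formula to $\|\Delta\|^2$ with an integrating factor. The result is

$$\limsup_N\mathbb E\Big[1_{\Omega_N}e^{-K\int_0^t(R+\Lambda(Y))ds}\,\|\Delta(t)\|^2\Big]\le Ke^{-R^2/K}+o_\delta(1). \tag{23}$$

By Markov's inequality, $\int_0^T\Lambda(Y)\,ds\le R$ except on an event of limiting probability at most $KR^{-4}$. Outside that event, removing the integrating factor costs only $e^{KR}$, which is negligible against $e^{-R^2/K}$.

Let $N\to\infty$, then $\delta\to0$, then $R\to\infty$. It follows that $\|U(t)-Y(t)\|\to0$ in probability. By (14), the empirical law of $(\xi,Y)$ at the chosen times converges, together with its second moments. Its limit tends to the law of $(\xi,u)$. This proves (ii).

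The moment bounds following (4) give uniform integrability, and hence (iii). ∎

## V. Orders of magnitude

The exact closure controls truncations at every order. Keep the exact $\Gamma$ and $\kappa\eta$, and let $v$ solve (5) with the term $\epsilon B$ deleted. Then $v$ is centered Gaussian, and

$$u=v+\epsilon\,\mathcal R\,B(u,u),$$

where $\mathcal R$ is the solution operator of this linear equation. By (17), $\mathcal R$ is a deterministic Volterra operator bounded uniformly in $\epsilon$. Define

$$v_0=v,\qquad v_l=\mathcal R\sum_{l'+l''=l-1}B(v_{l'},v_{l''}),\qquad u^{(m)}=\sum_{l\le m}\epsilon^lv_l .$$

Induction on $m$, using Hölder's inequality and (9), gives

$$\sup_{t\le T}\|u(t)-u^{(m)}(t)\|_p\le K_{m,p}\,\epsilon^{m+1}\qquad(p<\infty). \tag{24}$$

Since $v_l$ is homogeneous of degree $l+1$ in $v$, inserting $u^{(m)}$ in (8) gives finitely many Wick contractions. Those with an odd explicit power of $\epsilon$ vanish. The others are expressed through $C$ and $G$ by (6) and (7).

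Taking $m=2l+1$, we obtain closed equations through order $\epsilon^{2l}$ that the exact $C$ and $G$ satisfy with residual $O(\epsilon^{2l+2})$. The residual is measured uniformly for $C$, and in $L^2(ds)$ for $G$ by (17).

The case $l=2$ has the accuracy sought in [4], with no assumption about zero modes. It concerns the full statistics at finite time. We do not derive the equations of [4] on individual scaling slices.

## VI. Constraints on anomalous scaling

The constants in (24) depend on the number of shells. The estimates in this section do not.

For the limit process at any time, let $S_2(k_n)=C_n(t,t)$. The third-order object in the energy balance is $S_3=\epsilon S_3^{\rm d}+\kappa S_3^{\rm r}$, where

$$S_3^{\rm d}(k_n)={\rm Im}\,\mathbb E\,u_{n-1}u_nu_{n+1}^*,\qquad S_3^{\rm r}(k_n)={\rm Im}\,\mathbb E\,u_{n+1}^*J(u_{n-1},u_n).$$

Here $J$ and $Z$ are extended complex-bilinearly. By (13) and (18), the random part is explicit:

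$$S_3^{\rm r}(k_n)=\kappa k_n\int_0^t\big(aG_{n-1}C_nC_{n+1}+bG_nC_{n-1}C_{n+1}+cG_{n+1}C_{n-1}C_n\big)\,ds .$$

The nonlinear flux of $\sum_{l\le n}S_2(k_l)$ to higher shells is

$$\Pi_n=2ck_nS_3(k_n)-2ak_{n+1}S_3(k_{n+1})=\Pi_n^{\rm d}+\Pi_n^{\rm r},$$

split according to the two parts of $S_3$. By the energy balance and Theorem 1, its time integral is the limit of the time-integrated mean flux of the $N$ copies.

Put $K_0=2(\lambda|a|+|c|)$, and let $A_{n,p}$ be the maximum of $\|u_l\|_p$ over $n-1\le l\le n+2$.

**Theorem 2.** *For all $M,\nu,\sigma,\epsilon$ and $t$,*

$$|\Pi_n^{\rm r}|\le3\kappa K_0k_nA_{n,2}^3,\qquad |\Pi_n^{\rm d}|\le\epsilon K_0k_nA_{n,3}^3. \tag{25}$$

*Suppose that on a range of shells $\Pi_n\ge\Pi>0$ and $A_{n,2}\le A\,k_n^{-\zeta/2}$, with $\zeta>2/3$. Then the following hold on that range.*

*(i) The random couplings carry at most a fraction $3K_0A^3\Pi^{-1}k_n^{1-3\zeta/2}$ of the flux.*

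*(ii) Once this bound is at most $1/2$,*

$$\Big(\frac{A_{n,3}}{A_{n,2}}\Big)^3\ge\frac{\Pi}{2\epsilon K_0A^3}\,k_n^{3\zeta/2-1}. \tag{26}$$

*(iii) For such $n$, suppose polynomials of degree at most $d$ in Gaussian variables approximate $u_{n-1},\dots,u_{n+2}$ with relative error at most $1/2$ in both $L^2$ and $L^3$. Then*

$$d\ge(\zeta-2/3)\log_2k_n-K_1,$$

*where $K_1$ depends only on $K_0A^3/\Pi$.*

*Proof.* For distinct shells $l,l'$, Lemma 2 and Appendix A give $\|Z(u_l,u_{l'})\|_2^2=S_2(k_l)S_2(k_{l'})$. The same holds with either argument conjugated. Applying Cauchy–Schwarz to the three terms of (13),

$$|S_3^{\rm r}(k_n)|\le3\,[S_2(k_{n-1})S_2(k_n)S_2(k_{n+1})]^{1/2}.$$

Hölder's inequality bounds $S_3^{\rm d}$. This proves (25), from which (i) and (ii) follow.

A Gaussian polynomial $p$ of degree at most $d$ obeys $\|p\|_3\le2^{d/2}\|p\|_2$ by hypercontractivity [15]. The hypothesis of (iii) therefore gives $A_{n,3}\le3\cdot2^{d/2}A_{n,2}$. Comparison with (26) finishes the proof. ∎

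The approximation $u^{(m)}$ has degree $m+1$. If $\zeta_2>2/3$, the order in $\epsilon$ needed to approximate shell $n$ must therefore grow at least linearly with $n$.

At a fixed number of shells and a fixed time, (24) gives $\Pi_n^{\rm d}=O(\epsilon^2)$. Deep in an anomalous inertial range, the same term must carry almost the entire flux. Thus the limits of small $\epsilon$ and of a long anomalous range cannot be interchanged. This does not contradict the simulations of [4,5], which use finite $N$ and a finite range of scales.

## VII. Summary and discussion

1. For every $\epsilon\in[0,1]$, the $N\to\infty$ limit of the quenched model exists at all finite times and is self-averaging.
2. The limit is the unique solution of the closed system (5)–(8). No term in $\epsilon$ is neglected, and realizability holds by construction.
3. Expanding this system gives closures of every order with a proved residual, including order $\epsilon^4$ with residual $O(\epsilon^6)$.
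4. The flux through the random couplings is controlled by second moments alone. A cascade with $\zeta_2>2/3$ must be carried by the deterministic interaction, and no fixed order in $\epsilon$ approximates it uniformly in scale.

The proof uses the Sabra structure only through energy conservation and the symmetries that make $\mathbb Eu$ and $\mathbb EB(u,u)$ vanish. In the form (15)–(16), it therefore also covers Galerkin truncations of the zero-mean periodic Navier–Stokes equations, with homogeneous Gaussian data and homogeneous noise on every mode.

Several questions remain open. The number of shells and the time are fixed before $N\to\infty$, and we have not exchanged this limit with the stationary or high Reynolds number limits. Forcing confined exactly to the lowest shells is not covered, because (17) then fails to control the response. Theorem 1 gives convergence of distributions and second moments, but not of higher moments. Finally, we have not computed $\zeta_p$ or decided whether the threshold $\epsilon_c$ exists. These last two questions can now be posed for the single-copy system, with no limit in $N$ left to take.

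## Appendix A: Symmetries and the explicit kernels

The maps

$$u_n\to e^{i\theta_n}u_n\quad(\theta_{n+1}=\theta_n+\theta_{n-1}),\qquad u\to-u^*$$

commute with $B$ and $L$ and preserve the law of $\xi$. The unique solution of (15)–(16) is therefore invariant in law. So is any solution of (5)–(8), since its kernels are real and diagonal.

As functions of $(\theta_1,\theta_2)$, the characters $e^{i\theta_n}$ are nontrivial and distinct, and no two are conjugate. Hence $\mathbb Eu=\mathbb EB(u,u)=0$ and $\mathbb Eu_nu_l=0$. The correlation and the response are diagonal in the shell index, and the reflection makes them real.

In the first line of (16), each term of (1) can then contract only with its own conjugate. This gives (6).

In the second line, $2B(u,\cdot)$ is the linearization of (1). One factor in a term of $B_n$ responds to $u_n$, and the other contracts with the remaining member of the triad. The six possibilities are:

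| Term of $B_n$ | Responding factor | Its source | Contribution to $\Gamma_n$ |
|---|---|---|---|
| $iak_{n+1}u_{n+1}^*u_{n+2}$ | $u_{n+1}^*$ | $-ibk_{n+1}u_nu_{n+2}^*$ | $abk_{n+1}^2G_{n+1}C_{n+2}$ |
| | $u_{n+2}$ | $-ick_{n+1}u_nu_{n+1}$ | $ack_{n+1}^2G_{n+2}C_{n+1}$ |
| $ibk_nu_{n-1}^*u_{n+1}$ | $u_{n-1}^*$ | $-iak_nu_nu_{n+1}^*$ | $abk_n^2G_{n-1}C_{n+1}$ |
| | $u_{n+1}$ | $-ick_nu_{n-1}u_n$ | $bck_n^2G_{n+1}C_{n-1}$ |
| $-ick_{n-1}u_{n-2}u_{n-1}$ | $u_{n-2}$ | $iak_{n-1}u_{n-1}^*u_n$ | $ack_{n-1}^2G_{n-2}C_{n-1}$ |
| | $u_{n-1}$ | $ibk_{n-1}u_{n-2}^*u_n$ | $bck_{n-1}^2G_{n-1}C_{n-2}$ |

Their sum is (7). The two formulations are therefore equivalent.

## Appendix B: Uniqueness

Let $u,u'$ solve (15)–(16), possibly on different probability spaces. Both obey (9), whose proof used only bounded second moments. Couple them with the same $\xi$, for instance conditionally independently, and set

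$$\mathcal D_0(t)=\sup_{s\le t}\mathbb E|u(s)-u'(s)|^2.$$

By (16) and (17), $\int_0^t|\Gamma(t,s)-\Gamma'(t,s)|^2ds\le K\mathcal D_0(t)$.

Take a new Gaussian family $Z(x,y)$, indexed by the $L^2$ space of this coupling, with covariance $[x,y|p,q]$. The noises $\eta=B^Z(u,u)$ and $\eta'=B^Z(u',u')$ have the required marginal laws. They also satisfy $\mathbb E|\eta(t)-\eta'(t)|^2\le K\mathcal D_0(t)$.

Solve the two Langevin equations with their given kernels, these noises, and a common independent $\xi$. This produces a new coupling with the same marginals. Repeating the construction and estimating as in (20), we get, for every $R\ge1$,

$$\mathcal D_{l+1}(t)\le K\int_0^t(R\,\mathcal D_{l+1}+\mathcal D_l)\,ds+Ke^{-R^2/K}.$$

The $\mathcal D_l$ are uniformly bounded, so $\limsup_l\mathcal D_l$ satisfies (20). It vanishes on letting $R\to\infty$. Hence $(\xi,u)$ and $(\xi,u')$ have the same law.

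## References

[1] R. H. Kraichnan, J. Math. Phys. **2**, 124 (1961).

[2] R. H. Kraichnan, J. Fluid Mech. **41**, 189 (1970).

[3] G. L. Eyink, *Random Coupling Model and Self-Consistent $\epsilon$-Expansion Method*, unpublished, as described in [4,5].

[4] V. S. L'vov, D. Pierotti, A. Pomyalov and I. Procaccia, arXiv:chao-dyn/9810021.

[5] D. Pierotti, V. S. L'vov, A. Pomyalov and I. Procaccia, arXiv:chao-dyn/9903030.

[6] A. A. Mailybaev and S. Thalabard, arXiv:2605.26359; A. A. Mailybaev, arXiv:2608.25167.

[7] H. Sompolinsky and A. Zippelius, Phys. Rev. B **25**, 6860 (1982).

[8] G. Ben Arous and A. Guionnet, Probab. Theory Relat. Fields **102**, 455 (1995); G. Ben Arous, A. Dembo and A. Guionnet, *ibid.* **136**, 619 (2006).

[9] X.-Y. Hu and V. Rosenhaus, Phys. Rev. E **108**, 054132 (2023).

[10] M. Bayati, M. Lelarge and A. Montanari, Ann. Appl. Probab. **25**, 753 (2015); T. Wang, X. Zhong and Z. Fan, arXiv:2206.13037.

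[11] V. S. L'vov, E. Podivilov, A. Pomyalov, I. Procaccia and D. Vandembroucq, Phys. Rev. E **58**, 1811 (1998).

[12] D. Bandak, N. Goldenfeld, A. A. Mailybaev and G. Eyink, arXiv:2107.13954.

[13] A. S. Bandeira and R. van Handel, Ann. Probab. **44**, 2479 (2016).

[14] M. Ledoux, *The Concentration of Measure Phenomenon* (AMS, 2001).

[15] V. I. Bogachev, *Gaussian Measures* (AMS, 1998); S. Janson, *Gaussian Hilbert Spaces* (Cambridge University Press, 1997).
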